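\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\hG}{\mathrm{h}G}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title[Realizing Galois extensions by a universal property]
{Realizing algebraic Galois extensions by a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
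\keywords{Commutative $\mathbb{S}$-algebra, Galois extension, graded
spectrum, adjoint functor theorem}
\subjclass[2020]{Primary 55P43; Secondary 13B05, 18N60}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baker and Richter that a finite
Galois extension of the graded homotopy ring of a commutative
$\mathbb{S}$-algebra is realized, essentially uniquely, by a faithful
Galois extension of commutative $\mathbb{S}$-algebras.

The realization is obtained by corepresenting a set-valued functor,
which preserves limits because of a Mayer--Vietoris sequence. Its
homotopy is then found from the Galois condition and the Hurewicz
theorem. No obstruction theory or cotangent complex is used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a commutative $\mathbb{S}$-algebra and $G$ a finite group.
Answering a question of Rognes, Baker and Richter~\cite{BR} showed that
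every $G$-Galois extension $S$ of the graded ring $A_*=\pi_*A$ is the
homotopy ring of a faithful $G$-Galois extension $B/A$. They also showed
that the multiplication and the action are essentially unique, and that
equivariant maps can be realized. We reprove these results in
Theorem~\ref{thm:main}, with no restriction on $A$, on the order of $G$,
or on the degrees in which $S$ is generated.

The proof in~\cite{BR} rests on the obstruction theories of
Robinson~\cite{Ro} and Goerss--Hopkins~\cite{GH}. Several more general
theorems are now available. Lurie's \'etale rigidity
theorem~\cite[theorem~7.5.0.6]{HA}, proved with Postnikov towers and the
cotangent complex, covers extensions induced from $A_0$. Hesselholt and
Pstr\k{a}gowski~\cite[theorem~4.33]{HP} treat all graded \'etale
extensions, using the form of Goerss--Hopkins theory developed
in~\cite{PV}. Li~\cite{Li} proves a relative version by obstruction
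theory, and Liang~\cite{Liang} uses the cotangent complex to extend the
theorem to categories with a $t$-structure. Ramzi~\cite{Ra} lifts
commutative separable algebras from homotopy categories. His passage
from $E_1$ to $E_\infty$ is elementary, but the $E_1$-structure comes
from the deformation theory of $\infty$-categories. Each of these proofs
builds a multiplication in stages and shows that the obstructions
vanish.

We proceed in the opposite order. The realization should corepresent the
functor which sends a commutative $A$-algebra $C$ to the set of algebra
maps $S\lra\pi_*C$. Such a functor preserves limits, so it is
corepresented by some commutative algebra $X$, and all questions of
coherence are settled at once. What remains is to compute the homotopy
of~$X$. The Galois condition and the Yoneda lemma give
$X\wedge X\simeq\prod_GX$. It follows that $X$ agrees with the
projective module realizing $S$ after both are smashed with~$X$. In a
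connective setting this factor $X$ can be cancelled, and we arrange to
be in such a setting by replacing $A$ with the graded spectrum of its
covers $\tau_{\geqslant n}A$.

Part~\ref{part:1} collects standard material. Its algebra is that of
Chase, Harrison and Rosenberg~\cite{CHR}, together with the classical
lifting of sections by idempotents; we include proofs because our rings
may have elements of odd degree. The device of turning $\pi_*$ into the
$\pi_0$ of a connective object is borrowed from~\cite{PV,HP}.

Part~\ref{part:2} contains the proof. The universal property of $B$ is
known as a consequence of the rigidity theorems (see \cite[\S7.5.4]{HA}
and~\cite{Ra}), and checking homotopy fixed points after a faithful base
change is a method of Rognes~\cite{Rognes}. To our knowledge, the new
point is to construct $B$ from its universal property and to identify it
directly, as is done in Propositions~\ref{prop:corep}
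and~\ref{prop:proj}.

\part{Graded rings and graded spectra}\label{part:1}

\section{Galois extensions of graded rings}\label{sec:alg}

In this section an \emph{algebra} is a graded commutative $A_*$-algebra,
with the usual sign rule. Ideals and modules are graded, and
$\otimes$ means $\otimes_{A_*}$. We write $\Alg(S,T)$ for the set of
degree-preserving algebra maps $S\lra T$.

\begin{defn}\label{defn:alg}
An algebra $S$ with an action of $G$ is a \emph{$G$-Galois extension}
of $A_*$ if the following hold. \\[3pt]
(G-1) The unit identifies $A_*$ with $S^G$. \\[3pt]
(G-2) The map $\theta\colon S\otimes S\lra\prod_{\gamma\in G}S$ given by
$\theta(x\otimes y)=(x\,\gamma(y))_\gamma$ is bijective.
\end{defn}

Fix such an $S$. Let $e_\gamma\in S\otimes S$ be the idempotent of
degree zero corresponding to the factor indexed by~$\gamma$. By (G-2),
the maps
\begin{equation}\label{eqn:sheets}
S\lra e_\gamma(S\otimes S);\qquad x\longmapsto e_\gamma(x\otimes1)
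\end{equation}
are isomorphisms of algebras.

\begin{lem}\label{lem:split}
The $A_*$-module $S$ is finitely generated and projective, and the unit
$A_*\lra S$ is split injective. In particular, $S\otimes M=0$ implies
$M=0$.
\end{lem}
\begin{proof}
Write $e_1=\sum_{i=1}^nu_i\otimes v_i$, where $u_i$ and $v_i$ are
homogeneous of opposite degrees, and put
$\tr(s)=\sum_\gamma\gamma(s)\in A_*$. The sum $\sum_iu_i\gamma(v_i)$ is
$1$ for $\gamma=1$ and $0$ otherwise, so
\[
s=\sum_iu_i\tr(v_is)\qquad(s\in S).
\]
This is a dual basis formula, and it proves the first claim.

It also gives $S=SI$ for the ideal $I=\tr(S)$ of $A_*$, and we run the
inductive proof of Nakayama's lemma. Let $N_k$ be the submodule spanned
by $u_1,\dots,u_k$. Suppose that $Sx\subseteq N_k$ with $k\geqslant1$
and $x\in1+I_0$; this holds for $k=n$ and $x=1$. Elements of degree zero
are central, so $Sx=SxI\subseteq N_kI$, and hence
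$u_k(x-b)\in N_{k-1}$ for some $b\in I_0$. Then
$Sx(x-b)\subseteq N_{k-1}$. On reaching $k=0$ we find $0\in1+I_0$.
Thus $\tr(t)=1$ for some $t\in S_0$, and $s\mapsto\tr(ts)$ splits the
unit.
\end{proof}

\begin{lem}\label{lem:lift}
If $J$ is an ideal of an algebra $T$ and $J^2=0$, then
$\Alg(S,T)\lra\Alg(S,T/J)$ is bijective.
\end{lem}
\begin{proof}
Given $\varphi\colon S\lra T$, let $\widehat\varphi\colon T\otimes S\lra T$
be its $T$-linear extension and put $e=(\varphi\otimes1)(e_1)$. Since
$(1\otimes s)e_1=(s\otimes1)e_1$ and multiplication sends $e_1$ to $1$,
we have $ze=\widehat\varphi(z)e$ for all $z$, and $\widehat\varphi(e)=1$.
Hence $\ker\widehat\varphi=(1-e)$. A map of $T$-algebras onto $T$ is
determined by its kernel, and an ideal has at most one idempotent
generator. So $\Alg(S,T)$ is naturally the set of idempotents
$e\in(T\otimes S)_0$ for which $T\lra e(T\otimes S)$ is bijective.

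Idempotents lift uniquely along the square-zero extension
$T\otimes S\lra(T/J)\otimes S$. Moreover $T\lra e(T\otimes S)$ is a map
of projective $T$-modules and $J$ is nilpotent, so it is bijective if
and only if it is bijective modulo~$J$.
\end{proof}

\section{Commutative algebras and their strict models}\label{sec:top}

We work in the $\infty$-category $\CAlg_A$ of commutative (that is,
$E_\infty$) $A$-algebras, and all smash products are derived. A
\emph{commutative $A$-ring spectrum} is a commutative monoid in the
homotopy category $\cD_A$ of $A$-modules.

\begin{defn}[\cite{Rognes,BR}]\label{defn:top}
A commutative $A$-algebra $B$ with an action of $G$ is a \emph{faithful
$G$-Galois extension} of $A$ if the following hold. \\[3pt]
(BNG-1) The map $A\lra B^{\hG}$ is an equivalence. \\[3pt]
(BNG-2) The map $\Theta\colon B\wedge_AB\lra\prod_{\gamma\in G}B$, with
components $\mathrm{mult}\circ(1\wedge\gamma)$, is an equivalence.
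\\[3pt]
(BNG-3) An $A$-module $M$ with $B\wedge_AM\simeq*$ is trivial.
\end{defn}

Call an $A$-module $P$ \emph{finite projective} if it is a retract of a
finite wedge of modules $\Sigma^nA$. Then $P\wedge_A-$ preserves limits,
and for every $A$-module $M$,
\begin{equation}\label{eqn:UCT}
\pi_*(P\wedge_AM)\cong P_*\otimes M_*,\qquad
\cD_A(P,M)\cong\Hom_{A_*}(P_*,M_*).
\end{equation}
Indeed, these statements hold for $\Sigma^nA$ and pass to finite wedges
and retracts.

We quote two general results. The first is a form of the adjoint functor
theorem.

\begin{thm}[{\cite[propositions 5.5.2.7 and 4.4.2.7]{HTT}}]\label{thm:AFT}
A functor from a presentable $\infty$-category to spaces is
corepresentable if it preserves small products, pullbacks, and
$\kappa$-filtered colimits for some regular cardinal $\kappa$.
\end{thm}

The second serves only to translate our conclusions into the language
of~\cite{EKMM}. As in~\cite{Rognes}, the strict model of $A$ is taken to
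be cofibrant.

\begin{thm}[{\cite{Schwede,PS}, \cite[theorem 7.9.8]{Cis}}]\label{thm:strict}
Inverting the weak equivalences in the model category of strictly
commutative $A$-algebras of~\cite{EKMM} gives $\CAlg_A$. For a small
category $I$, every functor $I\lra\CAlg_A$ is equivalent to a strictly
commuting diagram in this model category.
\end{thm}

\section{Connective graded spectra}\label{sec:gr}

A \emph{graded spectrum} is a family $M=(M(n))_{n\in\Z}$ of spectra. The
smash product is $(M\wedge N)(n)=\bigvee_{i+j=n}M(i)\wedge N(j)$. Define
graded abelian groups
\[
h_kM=\bigl(\pi_{n+k}M(n)\bigr)_{n\in\Z}\qquad(k\in\Z).
\]
These commute with products and filtered colimits, take cofibre
sequences to long exact sequences, and detect equivalences. Call $M$
\emph{connective} if $h_kM=0$ for $k<0$. The connective cover $\tau M$
is given by $(\tau M)(n)=\tau_{\geqslant n}M(n)$.

Connective objects are closed under colimits and smash products. On
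them $h_0$ preserves colimits, and by the Hurewicz theorem it is
symmetric monoidal, with the sign rule on the target
(see~\cite[\S2.1]{HP}). Its right adjoint $H$ is fully faithful and is
given by $(HV)(n)=\Sigma^nH(V_n)$. We shall use freely that the right
adjoint of a symmetric monoidal functor is lax symmetric monoidal, and
that the adjunction passes to commutative algebras~\cite[\S7.3.2]{HA}.
This applies to $H$ and to $\tau$. It also applies to the constant
functor $c$, with $(cE)(n)=E$, which is right adjoint to
$M\mapsto\bigvee M=\bigvee_nM(n)$.

Thus
\[
R=\tau cA=(\tau_{\geqslant n}A)_{n\in\Z}
\]
is a commutative algebra in graded spectra, with $h_0R=A_*$. Let $\cC$
be the $\infty$-category of connective commutative $R$-algebras. It is
presentable and its coproduct is $\wedge_R$. Its filtered colimits are
those of the underlying graded spectra, and its limits are the
connective covers of the underlying limits~\cite[\S\S3.2.2--3.2.4]{HA}.
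We record five formal properties.

\begin{enumerate}
\item[(Gr-1)]
If $M$ and $N$ are $R$-modules, $M$ is connective and $h_jN=0$ for
$j<k$, then
\[
h_k(M\wedge_RN)\cong h_0M\otimes h_kN.
\]
To see this, apply $h_0$ to the bar construction for
$M\wedge_R\Sigma^{-k}N$.

\item[(Gr-2)]
For a graded commutative $A_*$-algebra $T$, we have $HT\in\cC$ and
$h_0HT=T$. By adjunction, $\Map_{\cC}(C,HT)\simeq\Alg(h_0C,T)$.

\item[(Gr-3)]
Let $C\in\cC$ and let $e\in h_0C$ be an idempotent of degree zero. The
module summand $eC=C[e^{-1}]$ is a commutative $C$-algebra, and
$\Map_{\cC}(eC,D)$ is the union of the components of $\Map_{\cC}(C,D)$
on which $e$ maps to $1$. This is the usual localization at an
idempotent~\cite[\S4.8.2]{HA}.

\item[(Gr-4)]
For $C\in\cC$, let $C\langle n\rangle$ be the free $C$-module on the
graded spectrum which is $S^n$ at $n$ and trivial elsewhere. Call a
$C$-module $P$ \emph{finite projective} if it is a retract of a finite
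wedge of these. Then $h_0$ gives a bijection
\[
[P,M]_C\cong\Hom_{h_0C}(h_0P,h_0M)
\]
for all $C$-modules $M$, because it does so for $P=C\langle n\rangle$.
Hence a map of finite projective modules which is bijective on $h_0$ is
an equivalence. Also, every finitely generated projective $h_0C$-module
has the form $h_0P$: take the telescope of an idempotent.

\item[(Gr-5)]
The functor $LM=A\wedge_{\bigvee R}\bigvee M$ from $R$-modules to
$A$-modules is symmetric monoidal, with right adjoint $c$. The unit
$M\lra cLM$ induces a natural $A_*$-linear map
$\eta\colon h_0M\lra\pi_*LM$. For $M=R\langle n\rangle$ we have
$LM=\Sigma^nA$, and $\eta$ matches the free generators. So if $M$ is
finite projective, then $LM$ is finite projective and $\eta$ is
bijective.
\end{enumerate}

\part{From the universal property to the Galois extension}\label{part:2}

\section{Construction of the realization}\label{sec:construct}

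Throughout this section $S$ is a $G$-Galois extension of $A_*$.

\begin{prop}\label{prop:corep}
There is an $X\in\cC$ with $h_0X\cong S$ such that $h_0$ induces an
equivalence
\begin{equation}\label{eqn:corep}
\Map_{\cC}(X,C)\simeq\Alg(S,h_0C)
\end{equation}
for every $C\in\cC$.
\end{prop}
\begin{proof}
Regard $F(C)=\Alg(S,h_0C)$ as a discrete space. The functor $F$
preserves products. It also preserves $\kappa$-filtered colimits for any
uncountable regular $\kappa>|S|$.

Let $D$ be the pullback of $C_1\lra C_0\longleftarrow C_2$ in $\cC$. The
Mayer--Vietoris sequence
\[
h_1C_0\xrightarrow{\ \partial\ }h_0D\lra h_0C_1\oplus h_0C_2\lra h_0C_0
\]
is an exact sequence of $h_0D$-modules. So $h_0D$ maps onto
$h_0C_1\times_{h_0C_0}h_0C_2$ with kernel $J=\operatorname{im}\partial$.
The ideal $J$ maps to zero in $h_0C_0$, so it annihilates $h_1C_0$, and
therefore $J^2=0$. Lemma~\ref{lem:lift} now gives
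\[
F(D)=\Alg(S,\,h_0C_1\times_{h_0C_0}h_0C_2)=F(C_1)\times_{F(C_0)}F(C_2).
\]

By Theorem~\ref{thm:AFT}, $F$ is corepresented by some $X$, with
universal element $\iota\colon S\lra h_0X$. Take $C=HT$ and use (Gr-2).
We find that $\iota^*\colon\Alg(h_0X,T)\lra\Alg(S,T)$ is bijective for
every $T$, so $\iota$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:proj}
The $R$-module $X$ is finite projective.
\end{prop}
\begin{proof}
Put $Y=X\wedge_RX$. By (Gr-1) we have $h_0Y=S\otimes S$, and since $Y$
is a coproduct it corepresents $\Alg(S\otimes S,h_0(-))$. By (Gr-3), its
summand $e_\gamma Y$ corepresents $\Alg(e_\gamma(S\otimes S),h_0(-))$.
As \eqref{eqn:sheets} is an isomorphism, the Yoneda lemma shows that the
left unit $X\lra e_\gamma Y$ is an equivalence. Hence, as left
$X$-modules,
\begin{equation}\label{eqn:free}
X\wedge_RX\simeq\bigvee_{\gamma\in G}e_\gamma Y\simeq\bigvee_{\gamma\in G}X.
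\end{equation}

By Lemma~\ref{lem:split} and (Gr-4), there is a finite projective
$R$-module $P$ and a map $u\colon P\lra X$ which is bijective on $h_0$.
Consider
\[
1\wedge u\colon X\wedge_RP\lra X\wedge_RX.
\]
Both sides are finite projective $X$-modules, the right side
by~\eqref{eqn:free}. The map is bijective on $h_0$ by (Gr-1), so it is
an equivalence by (Gr-4).

Thus the cofibre $Q$ of $u$ is connective and satisfies
$X\wedge_RQ\simeq*$. If $Q$ were non-trivial, there would be a least $k$
with $h_kQ\neq0$. Then (Gr-1) would give
\[
S\otimes h_kQ\cong h_k(X\wedge_RQ)=0,
\]
contradicting Lemma~\ref{lem:split}. So $u$ is an equivalence.
\end{proof}

\begin{rem}
The last paragraph is the reason for using graded spectra. The cofibre
of a map of $A$-modules need not have a lowest non-zero homotopy group.
\end{rem}

\begin{thm}\label{thm:universal}
There is a commutative $A$-algebra $B$ with $B_*\cong S$ as algebras,
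which is finite projective as an $A$-module, and for which
\[
\pi_*\colon\Map_{\CAlg_A}(B,C)\lra\Alg(S,C_*)
\]
is an equivalence for every commutative $A$-algebra $C$.
\end{thm}
\begin{proof}
Put $B=LX$. By Proposition~\ref{prop:proj} and (Gr-5), $B$ is finite
projective and $\eta\colon S=h_0X\lra B_*$ is bijective. It is
multiplicative because $X\lra cB$ is a map of commutative algebras.
Since $X$ is connective and $h_0\tau cC=C_*$, adjunction
and~\eqref{eqn:corep} give
\[
\Map_{\CAlg_A}(LX,C)\simeq\Map_{\cC}(X,\tau cC)\simeq\Alg(S,C_*).
\]
This composite sends $f$ to $f_*\circ\eta$.
\end{proof}

\section{Actions, morphisms and the Galois conditions}\label{sec:main}

A \emph{realization} of $S$ is a commutative $A$-algebra $B$ together
with an algebra isomorphism $B_*\cong S$. A \emph{refinement} of a
commutative $A$-ring spectrum $E$ is a commutative $A$-algebra $B$
together with an isomorphism $B\cong E$ of $A$-ring spectra in $\cD_A$.
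The space of realizations is the homotopy fibre over $S$ of the
forgetful functor on maximal subgroupoids, and the space of refinements
of $E$ is defined in the same way.

The following statement contains
\cite[theorem~2.1.1, proposition~2.2.3, theorems~2.2.4 and~2.2.7]{BR}.

\begin{thm}\label{thm:main}
Let $A$ be a commutative $\mathbb{S}$-algebra, $G$ a finite group and
$S$ a $G$-Galois extension of $A_*$.
\begin{enumerate}
\item[(a)]
The space of realizations $B$ of $S$ is contractible. The action of $G$
on $S$ lifts to an action on $B$ by commutative $A$-algebra maps,
uniquely up to contractible choice.
\item[(b)]
With this action, $B/A$ is a faithful $G$-Galois extension.
\item[(c)]
If $B'$ realizes another $G$-Galois extension $S'$, then every
equivariant algebra map $S\lra S'$ lifts to an equivariant map
$B\lra B'$ of commutative $A$-algebras, uniquely up to contractible
choice.
\item[(d)]
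Let $E$ be a commutative $A$-ring spectrum with a homotopy action of $G$
by $A$-ring spectrum maps, such that $E_*$ is a $G$-Galois extension of
$A_*$. Then the space of refinements of $E$ is contractible, and the
action in {\rm(a)} refines the given one. Every map of $A$-ring spectra
between two such objects which is equivariant up to homotopy is refined
by a map as in {\rm(c)}.
\item[(e)]
The algebras in {\rm(a)--(d)} can be taken to be cofibrant commutative
$A$-algebras in the sense of~\cite{EKMM}, with strict actions of $G$ and
strictly equivariant maps.
\end{enumerate}
\end{thm}
\begin{proof}
(a) and (c). Let $B$ be as in Theorem~\ref{thm:universal}. If $C$ is any
realization of $S$, the isomorphism $B_*\cong C_*$ lifts to a map
$B\lra C$, which is an equivalence. So every realization is finite
projective and has the universal property of
Theorem~\ref{thm:universal}. It follows that $\pi_*$ is an equivalence
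from the full subcategory of $\CAlg_A$ on the algebras with homotopy
isomorphic to $S$ or $S'$ to the ordinary category of algebras
isomorphic to $S$ or $S'$. Objects, $G$-objects and maps of $G$-objects
therefore lift uniquely up to contractible choice.

(b). By~\eqref{eqn:UCT}, $\Theta$ induces $\theta$ on homotopy, which
proves (BNG-2). Likewise $\pi_*(B\wedge_AM)=S\otimes M_*$, so (BNG-3)
follows from Lemma~\ref{lem:split}.

For (BNG-1), let $G$ act on the right factor of $B\wedge_AB$. Then
$\Theta$ is the equivariant map to the coinduced object $F(G_+,B)$ which
is adjoint to multiplication. Since $B\wedge_A-$ preserves limits, we
obtain equivalences
\[
B\wedge_AB^{\hG}\simeq(B\wedge_AB)^{\hG}\simeq F(G_+,B)^{\hG}\simeq B.
\]
Their composite is given by multiplication, so it is left inverse to
$B\wedge_AA\lra B\wedge_AB^{\hG}$. The latter map is therefore an
equivalence. Applying (BNG-3) to the cofibre of $A\lra B^{\hG}$ gives
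(BNG-1).

(d). Let $B$ realize $S=E_*$, and let $E'$ be any commutative $A$-ring
spectrum. The smash powers of $B$ over $A$ are finite projective,
so~\eqref{eqn:UCT} gives
\[
\cD_A(B^{\wedge_Ak},E')\cong\Hom_{A_*}(S^{\otimes k},E'_*)
\qquad(k=0,1,2).
\]
Hence maps of $A$-ring spectra $B\lra E'$ correspond bijectively to
algebra maps $S\lra E'_*$. In particular $B\cong E$ as $A$-ring spectra,
and a refinement of $E$ is the same thing as a realization of $E_*$.
Also, maps out of $E$ in $\cD_A$ are determined by their effect on
homotopy. So the action and the maps supplied by (a) and (c) represent
the given homotopy classes.

(e). View $G$ as a category with one object. Apply
Theorem~\ref{thm:strict} with $I=G$ for an action, and with
$I=G\times\{0\to1\}$ for an equivariant map. Then apply the functorial
cofibrant replacement of~\cite[VII, \S\S4,5]{EKMM}.
\end{proof}

\begin{ex}
Suppose that $1/2\in A_0$ and that $w\in A_{4m}$ is a unit. Let
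$S=A_*[x]/(x^2-w)$, with $x$ of degree $2m$ and $C_2$ acting by
$x\mapsto-x$. As $2x$ is a unit, $S$ is a $C_2$-Galois extension of
$A_*$. Its realization $B$ is a faithful $C_2$-Galois extension of $A$,
and $\Map_{\CAlg_A}(B,C)$ is equivalent to the set of square roots of
$w$ in $C_{2m}$. For $A=KO[1/2]$, let $w\in A_4$ be the class whose
complexification is the square of the Bott element. Then $B$ is
$KU[1/2]$, an extension which is not induced from $A_0$.
\end{ex}

\end{document}
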